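\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbf C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\gap}{\par\vspace{0.15cm}}
\title{The fiber product of a stratified Mukai flop}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
{\bf Introduction}
\end{center}

We give a short proof of the main result of Namikawa's paper [Na 2].
For a smooth complex variety $X$, write $D(X)$ for the bounded derived
category of coherent sheaves and $K(X)$ for its Grothendieck group.
A flop $X \to \bar X \leftarrow X^+$ of smooth varieties comes with a
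functor $\Psi : D(X^+) \to D(X)$: pull back to $X \times_{\bar X} X^+$
and push forward to $X$.
\gap

{\bf Problem}. {\em For which flops is $\Psi$ an equivalence?}
\gap

{\bf Examples}. It is one for the standard flop [B-O], for the Mukai
flop [Ka 1], [Na 1], and for flops of smooth threefolds [Br].
\gap

Namikawa showed that for the stratified Mukai flops of Markman [Ma],
$\Psi$ is bijective on Grothendieck groups and yet need not be an
equivalence. To state this, fix a vector space $H$ of dimension $h$ and
an integer $1 \le t \le h/2$, and consider the Grassmannians
$G = G(t,H)$ and $G^+ = G(t,H^*)$. The stratified Mukai flop relates
$T^*G$ and $T^*G^+$. It is the central fiber of a one-parameter family,
the stratified Atiyah flop, which relates two vector bundles $E(H)$ and
$E(H^*)$; see (1.1). The two fiber products give functors
$$ \Psi_0 : D(T^*G^+) \to D(T^*G), \qquad
   \Psi : D(E(H^*)) \to D(E(H)). $$

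{\bf Theorem}. (1) {\em For all $t$ and $h$, the functors $\Psi$ and
$\Psi_0$ induce isomorphisms of Grothendieck groups.}

(2) {\em If $t \ge 2$, neither $\Psi$ nor $\Psi_0$ is fully faithful.}
\gap

Part (1) is [Na 2, (2.6), (2.7)], and the case $(t,h) = (2,4)$ of (2)
gives [Na 2, (4.9)]. There, (1) is proved with Kapranov's generators of
$D(G)$ and a theorem of Markman on the integrality of the fiber product.
The proof of (2) starts from Markman's factorization of the flop into two
blow-ups and two blow-downs. A chain of ten lemmas then finds a nonzero
$\mathrm{Ext}^5$ for the image of a line bundle, and a further argument
with adjoints and spanning classes treats $\Psi_0$. Equivalences with
other kernels were later constructed by Kawamata [Ka 2], by Cautis,
Kamnitzer and Licata [C-K-L], and by Cautis [Ca 1]. The accounts [Ka 2],
[Ca 1] and [Ca 2] refer to Namikawa for the failure of $\Psi$, and we
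know of no other proof of it.

Our main change is the test object. For $t = 2$ we apply $\Psi$ to the
sheaf $\cO_{G^+}(1-h)$ {\em on the zero section}. One Koszul complex shows
that the highest cohomology sheaf of the image maps onto the lowest. So
the image has a self-extension of negative degree, which a sheaf cannot
have. No Ext group has to be computed, the factorization of the flop is
not needed, and $\Psi_0$ is settled together with $\Psi$. For (1), we
restrict to a general member of the family, where the flop is an
isomorphism. This device is familiar from [Huy] and was used for Chow
groups of these flops by Fu and Wang [F-W]. As in [Na 2], one must know
that the fiber product is flat over the parameter line. We prove this in
a few lines from Schur--Weyl duality.

Sections 1 and 2 prove (1). Sections 3 and 4 prove (2) for $t = 2$ and
every $h$, which completes the proof of Namikawa's result. Section 5 is
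a supplement that reduces $t > 2$ to $t = 2$.
\gap

\begin{center}
{\bf \S 1. Stratified Mukai flops}
\end{center}

(1.1). Points of $G$ are subspaces $V \subset H$ of dimension $t$. Taking
annihilators, we view points of $G^+$ as subspaces $W \subset H$ of
codimension $t$, and we put $Q = H/W$. The letters $V$, $W$, $Q$ also
denote the universal bundles, and $\cO_G(1) = \det V^*$,
$\cO_{G^+}(1) = \det Q$. We omit pull-backs of vector bundles from the
notation. Identify $\End(H^*)$ with $\End(H)$ by transposition. With
$A \in \End(H)$ and $\alpha \in \C$, the two sides of the flop are
\begin{align*}
X = E(H) &= \{(V,A,\alpha) ;\ AH \subset V,\ (A-\alpha)V = 0\}, \\
X^+ = E(H^*) &= \{(W,A,\alpha) ;\ (A-\alpha)H \subset W,\ AW = 0\}.
\end{align*}
They are the total spaces of locally free sheaves $E$ and $E^+$ with
exact sequences
$$ 0 \to \Omega^1_G \to E \stackrel{\alpha}{\to} \cO_G \to 0, \qquad
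   0 \to \Omega^1_{G^+} \to E^+ \stackrel{\alpha}{\to} \cO_{G^+} \to 0. $$
On both we have $A^2 = \alpha A$ and $\alpha = \tr(A)/t$. The base of the
flop is their common image in $\End(H)$. Hence the scheme-theoretic fiber
product is
$$ Z = X \times_{\End(H)} X^+ , $$
and $\Psi = \bR\mu_* \circ \bL(\mu^+)^*$, where $\mu : Z \to X$ and
$\mu^+ : Z \to X^+$ are the projections.

For $z \in \C$, let $X_z$, $X^+_z$, $Z_z$ be the fibers $\alpha = z$, and
let $\Psi_z : D(X^+_z) \to D(X_z)$ be the functor given by $Z_z$. For
$z = 0$ we recover $T^*G$, $T^*G^+$, their fiber product, and $\Psi_0$.
Where $\alpha \ne 0$, the operator $A/\alpha$ is a projector with image
$V$ and kernel $W$. So $\mu$ and $\mu^+$ are isomorphisms there.
\gap

(1.2). Put $Y = G \times G^+$, and let $c : V \to Q$ be the composite
$V \to H \to Q$ on $Y$. The conditions $AH \subset V$ and $AW = 0$ say
that $A$ comes from a map $a : Q \to V$. Thus $Z$ is the subscheme of the
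vector bundle $\sHom(Q,V) \oplus \cO_Y$ over $Y$ with the equations
$$ ac = \alpha \cdot \mathrm{id}_V, \qquad ca = \alpha \cdot \mathrm{id}_Q. $$

{\bf Lemma (1.3)}. {\em Let $a$ and $c$ be $t \times t$ matrices of
indeterminates. Then $\alpha$ is not a zero divisor in
$R = \C[a,c,\alpha]/(ac - \alpha\,\mathrm{id},\ ca - \alpha\,\mathrm{id})$.}
\gap

This ring is well studied; see [St], [Hun], [Go]. Tange [Ta] deduces the
double centralizer theorem for mixed tensors from its structure. We argue
in the opposite direction, which over $\C$ is short.
\gap

{\em Proof}. Give $a$, $c$, $\alpha$ the bidegrees $(1,0)$, $(0,1)$,
$(1,1)$. If $f \in R_{m,n}$ and $\alpha f = 0$, then $f$ vanishes at the
points $(a,c,\alpha) = (g,g^{-1},1)$ with $g \in GL_t$. So it suffices to
show that every linear form $\lambda$ on $R_{m,n}$ is a linear combination
of evaluations at these points.

Put $U = \C^t$ and $T = U^{\otimes m} \otimes (U^*)^{\otimes n}$, and
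consider the matrix
$$ M = a^{\otimes m} \otimes ({}^t c)^{\otimes n}
   \in \End(T) \otimes R_{m,n}. $$
Its entries span $R_{m,n}$, because $\alpha$ is an entry of $ac$. Its
value at $(g,g^{-1},1)$ is the action of $g$ on $T$. By Schur--Weyl
duality for mixed tensors [Be], the algebra $\End_{GL_t}(T)$ is generated
by the permutations of like factors and by the operators
$e : x \mapsto \tr(x)\,\mathrm{id}$, acting on one pair of factors
$U \otimes U^* = \End(U)$. The permutations commute with $M$. So does
each $e$, since $M$ acts on that pair by $x \mapsto axc$, and
$$ a\,e(x)\,c = \tr(x)\,ac = \alpha\, e(x)
   = \tr(xca)\,\mathrm{id} = e(axc). $$
Hence $\lambda(M) \in \End(T)$ commutes with $\End_{GL_t}(T)$. As $T$ is
a semisimple $GL_t$-module, the double centralizer theorem shows that
$\lambda(M)$ is a linear combination of operators $g \in GL_t$. Comparing
entries, we see that $\lambda$ is the same combination of evaluations.
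\hfill $\square$
\gap

{\bf Corollary (1.4)}. {\em The map $\alpha : Z \to \C$ is flat. For the
inclusions $i_z : X_z \to X$ and $i^+_z : X^+_z \to X^+$ we have}
$$ \bL i_z^* \circ \Psi \cong \Psi_z \circ \bL (i^+_z)^*, \qquad
   (i_z)_* \circ \Psi_z \cong \Psi \circ (i^+_z)_*. $$

{\em Proof}. Let $Y' \to Y$ be the bundle of frames of $V$ and $Q$. A
point of $Y'$ is an injection $u : \C^t \to H$ together with a surjection
$u' : H \to \C^t$. The map $c = u'u$ from $Y'$ to the space of
$t \times t$ matrices is smooth, since its derivative in $u$ is already
surjective. By (1.2), $Z \times_Y Y' \to \Spec R$ is a base change of
this map, so it is flat. By (1.3), $\alpha$ is not a zero divisor on
$Z \times_Y Y'$, nor therefore on $Z$. This is flatness over $0$.
Elsewhere $Z \cong X$.

Consequently $Z$ is Tor-independent of $X_z$ over $X$, and of $X^+_z$
over $X^+$. The two formulas follow by base change. \hfill $\square$
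\gap

\begin{center}
{\bf \S 2. K-theory}
\end{center}

{\bf Theorem (2.1)}. {\em The homomorphisms $K(X^+) \to K(X)$ and
$K(T^*G^+) \to K(T^*G)$ induced by $\Psi$ and $\Psi_0$ are isomorphisms.}
\gap

{\em Proof}. Pull-back to an affine bundle is an isomorphism of
Grothendieck groups [C-G, Theorem 5.4.17]. Both $X$ and $X_z$ are affine
bundles over $G$, and $i_z$ is a map over $G$. So $i_z^*$ is an
isomorphism on $K$, and so is $(i^+_z)^*$ for the same reason. By (1.4),
for every $z$ we have a commutative square
$$ \begin{array}{ccc}
K(X^+) & \stackrel{\sim}{\longrightarrow} & K(X^+_z) \\
{\scriptstyle \Psi}\downarrow & & \downarrow{\scriptstyle \Psi_z} \\
K(X) & \stackrel{\sim}{\longrightarrow} & K(X_z).
\end{array} $$
For $z = 1$ the right arrow is bijective, because $Z_1$ is the graph of
an isomorphism. Hence the left arrow is bijective. Now take $z = 0$.
\hfill $\square$
\gap

\begin{center}
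{\bf \S 3. The fiber product for $G(2,h)$}
\end{center}

(3.1). In this section and the next, $t = 2$. Put $d = \dim G = 2h-4$,
so that $d \ge 4$. Write $\cO(m,n) = \cO_G(m) \boxtimes \cO_{G^+}(n)$,
and let $pr : Y \to G$ be the projection.

Let $\Delta \subset Y$ be the zero scheme of $c$, and $I$ its ideal
sheaf. This is the flag variety $\{V \subset W\}$. It is a Grassmann
bundle over $G$ of relative dimension $d-4$, so it is smooth of
codimension $4$ in $Y$. Since $\omega_{G^+} = \cO(-h)$ and
$\det \sHom(V,Q) = \cO(2,2)$, adjunction gives
$\omega_{\Delta/G} = \cO_\Delta(2,2-h)$. By relative duality,
$$ \bR pr_*\, \cO_\Delta(1,2-h) \cong \cO_G(-1)[4-d]. \eqno (3.1.1) $$

{\bf Lemma (3.2)}. {\em $Z \cong \Spec_Y \bigoplus_{k \ge 0} I^k(k,k)$.}
\gap

{\em Proof}. In local frames, write
$$ a = \begin{pmatrix} a_1 & a_2 \\ a_3 & a_4 \end{pmatrix}, \qquad
   c = \begin{pmatrix} b_4 & -b_2 \\ -b_3 & b_1 \end{pmatrix}, \qquad
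   m_{ij} = a_i b_j - a_j b_i. $$
The adjugate of $c$ is a section of $\sHom(Q,V)(1,1)$ with entries
$b_1, \dots, b_4$. It defines a surjection
$$ \sHom(Q,V)^* \to I(1,1), \eqno (3.2.1) $$
which embeds the right hand side of the lemma in the vector bundle
$\sHom(Q,V)$. The $b_i$ form a regular sequence, so the Rees algebra of
$I$ is defined by the relations $m_{ij} = 0$ [Mi].

Now eliminate $\alpha$ from (1.2). As $\tr(ac) = \tr(ca)$, the scheme $Z$
is defined in $\sHom(Q,V)$ by the condition that $ac$ and $ca$ be scalar.
Their off-diagonal entries are $-m_{12}$, $m_{34}$, $m_{24}$, $-m_{13}$,
and the differences of their diagonal entries are $m_{14} - m_{23}$ and
$m_{14} + m_{23}$. So the two ideals agree. \hfill $\square$
\gap

(3.3). Let $\beta : B \to Y$ be the blow-up of $\Delta$, with exceptional
divisor $\Theta$. (For $h = 4$, the variety $B$ and the equations
$m_{ij}$ also appear in [Na 2, (3.5.2), (3.7)].) Since $\Delta$ is smooth
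of codimension at least $2$, we have the standard formulas
$$ \bR\beta_*\cO_B(-k\Theta) = I^k \quad (k \ge 0), \qquad
   \bR\beta_*\cO_B(\Theta) = \cO_Y. \eqno (3.3.1) $$
Put $p = pr \circ \beta : B \to G$. This map is $GL(H)$-equivariant, so
all its fibers have dimension $d$.

Let $L = \cO(1,1)(-\Theta)$, and let
$\tilde Z = \Spec_B \bigoplus_{k \ge 0} L^k$ be the total space of
$L^{-1}$. By (3.2) and (3.3.1) there is a proper map
$\gamma : \tilde Z \to Z$ with $\bR\gamma_*\cO_{\tilde Z} = \cO_Z$. Put
$\nu = \mu\gamma$ and $\nu^+ = \mu^+\gamma$. The projection formula gives
$$ \Psi \cong \bR\nu_* \circ \bL(\nu^+)^*. \eqno (3.3.2) $$

(3.4). On $B$, the surjection (3.2.1) makes $L^{-1}$ a subbundle of
$\sHom(Q,V) \subset \End(H) \otimes \cO_B$. This inclusion is the
$A$-coordinate of both $\nu$ and $\nu^+$. Hence $\nu$ maps the zero
section $B \subset \tilde Z$ to the zero section $G \subset X$ by $p$,
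and $\nu^+$ is induced by an inclusion of $L^{-1}$ as a subbundle of
$E^+$. Dualizing, with $F = (E^+)^*$, we get an exact sequence of vector
bundles on $B$:
$$ 0 \to N \to F \to L \to 0. \eqno (3.4.1) $$
Here $N$ has rank $d$. From $\det F = \cO(0,h)$ we get
$\det N = \cO(-1,h-1)(\Theta)$.
\gap

\begin{center}
{\bf \S 4. Derived categories}
\end{center}

(4.1). We use two facts about $G^+$.

(i) {\em The bundles $\cO(-k)$ for $0 < k < h$ and the bundle $E^+(-1)$
have no cohomology.} By Bott's theorem [We, \S 4.1], the bundle
$\Sigma^\xi Q \otimes \Sigma^\eta W$ has no cohomology if
$(\xi,\eta) + (h-1, \dots, 1, 0)$ has a repeated entry. This applies to
$\cO(-k)$, of weight $(-k,-k,0,\dots,0)$, and to
$\Omega^1(-1) = Q^*(-1) \otimes W$, of weight $(-1,-2,1,0,\dots,0)$.
Finally, $E^+(-1)$ is an extension of $\cO(-1)$ by $\Omega^1(-1)$.

(ii) {\em $H^0(\wedge^3 E^+) = 0$.} Indeed, $\wedge^3 E^+$ is an
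extension of $\Omega^2$ by $\Omega^3$, and a Grassmannian has no
holomorphic forms of positive degree.
\gap

(4.2). Let $S$ be the sheaf $\cO_{G^+}(1-h)$ on the zero section
$G^+ \subset X^+$. It has the Koszul resolution
$\wedge^\bullet F \otimes \cO(1-h)$. After pull-back to $\tilde Z$, the
differential is contraction with the composite
$F \to L \to \cO_{\tilde Z}$, whose second arrow is the equation of the
divisor $B \subset \tilde Z$. Locally $F = N \oplus L$, and then
$\wedge^\bullet F$ is the tensor product of $[L \to \cO_{\tilde Z}]$ with
the complex $\wedge^\bullet N$ with zero differential. So the inclusions
$\wedge^i N \subset \wedge^i F$ identify $\cH^{-i}(\bL(\nu^+)^* S)$ with
the bundle
$$ N_i := \wedge^i N \otimes \cO(0,1-h) $$
on $B$. By (3.3.2) we obtain a spectral sequence of sheaves on $X$,
$$ E_2^{k,-i} = R^k p_* N_i \ \Longrightarrow\ \cH^{k-i}(\Psi(S)),
   \qquad 0 \le k, i \le d, \eqno (4.2.1) $$
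in which sheaves on $G$ are placed on the zero section.
\gap

{\bf Lemma (4.3)}. (a) $\bR p_* N_0 = 0$.

(b) $\bR p_* N_1 \cong \cO_G(-1)[2-d]$.

(c) $R^d p_* N_2 = 0$.

(d) $p_* N_d \cong \cO_G(-1)$.
\gap

{\em Proof}. In each case we first push forward to $Y$ by (3.3.1).

(a): The bundle $\cO_{G^+}(1-h)$ has no cohomology.

(b): Twist (3.4.1) by $\cO(0,1-h)$. The middle term has zero direct
images, because $F(1-h)$ is Serre dual to $E^+(-1)$ on $G^+$. Also
$\bR pr_* \cO(1,2-h) = 0$ by (4.1)(i). Hence
$$ \bR p_* N_1 \cong \bR pr_*\, I(1,2-h)[-1]
   \cong \bR pr_*\, \cO_\Delta(1,2-h)[-2], $$
and (3.1.1) applies.

(c): The sequence (3.4.1) gives a surjection
$\wedge^3 F \to \wedge^2 N \otimes L$. So $N_2$ is a quotient of
$\wedge^3 F \otimes \cO(-1,-h)(\Theta)$. The functor $R^d p_*$ is right
exact, and it sends this bundle to
$$ H^d(G^+, \wedge^3 F \otimes \omega_{G^+}) \otimes \cO_G(-1)
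   \cong H^0(\wedge^3 E^+)^* \otimes \cO_G(-1) = 0. $$

(d): By (3.4), $N_d = \cO(-1,0)(\Theta)$. \hfill $\square$
\gap

{\bf Proposition (4.4)}. {\em The cohomology sheaves of $\Psi(S)$ lie in
degrees $-d, \dots, d-3$. The sheaf in degree $-d$ is $\cO_G(-1)$, and
the sheaf in degree $d-3$ surjects onto $\cO_G(-1)$.}
\gap

{\em Proof}. In (4.2.1), the only term of total degree $\le -d$ is the
corner term $E_2^{0,-d}$. It survives, and it is $\cO_G(-1)$ by (d).

A term of total degree $k - i \ge d-2$ has $i = 0$, or $i = 1$ and
$k \ge d-1$, or $(k,i) = (d,2)$. These terms vanish by (a), (b) and (c).
In particular no differential leaves $E_2^{d-2,-1} = \cO_G(-1)$. As the
row $i = 0$ is zero, no differential enters it either, and the edge map
from $\cH^{d-3}(\Psi(S))$ to it is surjective. \hfill $\square$
\gap

{\bf Theorem (4.5)}. {\em For $t = 2$ and $h \ge 4$, neither $\Psi$ nor
$\Psi_0$ is fully faithful.}
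\gap

{\em Proof}. Put $C = \Psi(S)$. By (4.4) there is a nonzero map
$\phi : \cH^{d-3}(C) \to \cH^{-d}(C)$ from the highest cohomology sheaf
to the lowest. Compose it with the truncation maps:
$$ C \to \cH^{d-3}(C)[3-d] \stackrel{\phi}{\longrightarrow}
   \cH^{-d}(C)[3-d] \to C[3-2d]. $$
The composite induces $\phi$ on $\cH^{d-3}$, so
$\Hom(C, C[3-2d]) \ne 0$. But $\Hom(S, S[3-2d]) = 0$, because $S$ is a
sheaf and $3 - 2d < 0$. Thus $\Psi$ is not fully faithful.

We may also regard $S$ as a sheaf on $X^+_0 = T^*G^+$. Then
$(i_0)_* \Psi_0(S) \cong \Psi(S)$ by (1.4). So $\Psi_0(S)$ has the same
cohomology sheaves as $\Psi(S)$, and the same argument applies to
$C = \Psi_0(S)$. \hfill $\square$
\gap

\begin{center}
{\bf \S 5. Grassmannians of higher rank}
\end{center}

(5.1). Let $t \ge 3$. Choose nonzero $v \in H$ and $\ell \in H^*$ with
$\ell(v) = 0$, and put $H' = \Ker(\ell)/\C v$. Let $X'$, $X'^+$, $Z'$ and
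$\Psi'$ be the objects of (1.1) for the pair $(t-1, H')$. We describe the
flop over the open set $\{\ell(Av) \ne 0\}$ of $\End(H)$.

Let $A$ lie in this set and satisfy $A^2 = \alpha A$. Put $w = Av$ and
$m = \ell \circ (A - \alpha)$. Then $(w,m)$ belongs to the nonempty
smooth variety
$$ P = \{(w,m) \in H \times H^* ;\ \ell(w) = m(v) \ne 0,\ m(w) = 0\}. $$
Each point of $P$ splits $H$ into $\langle v, w \rangle$ and
$\Ker(\ell) \cap \Ker(m)$, and the second summand maps isomorphically to
$H'$. Both summands are $A$-stable, so $A$ induces $A' \in \End(H')$.
Conversely, $(w,m)$ and $(A',\alpha)$ determine $A$, through $Av = w$ and
$Aw = \alpha w$. The conditions of (1.1) imply
$$ w \in V \subset \Ker(A-\alpha), \qquad
   w - \alpha v \in W \subset \Ker(A). $$
Hence they hold exactly when $V = \C w \oplus V'$ and
$W = \C(w - \alpha v) \oplus W'$, where $V', W' \subset H'$ satisfy the
same conditions for $(A',\alpha)$. All of this is valid over any base
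scheme. So over our open set the diagram $X \leftarrow Z \to X^+$ is the
product of $P$ with $X' \leftarrow Z' \to X'^+$, compatibly with
$\alpha$.
\gap

{\bf Theorem (5.2)}. {\em For $2 \le t \le h/2$, neither $\Psi$ nor
$\Psi_0$ is fully faithful.}
\gap

{\em Proof}. We show by induction on $t$ that there is a coherent sheaf
$S$ on $X^+_0$, supported over one point of $\End(H)$, with the following
property: the highest and the lowest cohomology sheaves of $\Psi(S)$ lie
in different degrees, and the first surjects onto the second. The proof
of (4.5) then applies.

For $t = 2$ this is (4.4). For $t \ge 3$, take such a sheaf $S'$ on
$X'^+$ and a point $x \in P$. The sheaf $\cO_x \boxtimes S'$ on
$P \times X'^+$ is supported over one point of $\End(H)$, so it extends
by zero to a coherent sheaf $S$ on $X^+$, which is annihilated by
$\alpha$. By (5.1), $\Psi(S)$ is the extension by zero of
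$\cO_x \boxtimes \Psi'(S')$. It therefore has the required property.
\hfill $\square$

\end{document}
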